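\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{A short proof of the Okada--Panova hook-length formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the identity
\begin{equation*}
\frac{1}{n!} \sum_{\lambda \vdash n} f_{\lambda}^2 \sum_{u \in \lambda} \prod_{i=1}^{r}(h_u^2 - i^2)
= \frac{1}{2(r+1)^2} \binom{2r}{r}\binom{2r+2}{r+1} \prod_{j=0}^{r} (n-j),
\end{equation*}
conjectured by Okada and first proved by Panova. A telescoping sum replaces the hook lengths $h_u$ by contents. Polynomiality in $n$ and the sharp bound on the degree then follow together, because no letter occurs exactly once in a product of transpositions equal to the identity. The same argument proves Stanley's polynomiality theorem.
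\end{abstract}
\maketitle

\textbf{MSC classes:} 05E10 (Primary), 05A19

\section{Introduction}

For a function $X$ on partitions and an integer $n\geq 0$, put
\begin{equation*}
\langle X\rangle_n=\frac{1}{n!}\sum_{\lambda\vdash n}f_\lambda^2\,X(\lambda),
\end{equation*}
where $f_\lambda$ counts the standard Young tableaux of shape $\lambda$ and $f_\emptyset=1$. The square $u=(i,j)$ in row $i$ and column $j$ of $\lambda$ has content $c_u=j-i$ and hook length $h_u=(\lambda_i-j)+(\lambda'_j-i)+1$, where $\lambda'$ is the conjugate partition. Stanley \cite{Sta} showed that $\Phi_n(F)=\langle F(h_u^2:u\in\lambda)\rangle_n$ depends polynomially on $n$ for every symmetric function $F$. His paper records the following conjecture of Okada, which was settled by Panova \cite{Pan}.

\begin{theorem}[Okada--Panova formula]\label{main}
For all integers $n\geq 1$ and $r\geq 0$,
\begin{equation}\label{op}
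\frac{1}{n!} \sum_{\lambda \vdash n} f_{\lambda}^2 \sum_{u \in \lambda} \prod_{i=1}^{r}(h_u^2 - i^2)
= \frac{1}{2(r+1)^2} \binom{2r}{r}\binom{2r+2}{r+1} \prod_{j=0}^{r} (n-j).
\end{equation}
\end{theorem}

The difficulty is to show that the left side is a polynomial of degree at most $r+1$, since small values of $n$ then determine it. Panova takes polynomiality from Stanley's theorem, whose proof passes through the shifted parts $\lambda_i+n-i$, a Schur function identity for them, and a character formula. She bounds the degree separately, using the RSK algorithm and Hammersley's theorem on increasing subsequences. Han and Xiong \cite{HX} gave a second proof, building on work of Olshanski \cite{Ols}. They develop a calculus of difference operators on Young's lattice, acting on polynomials in the corner contents of a diagram. Their method avoids representation theory and also treats skew shapes.

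In this note one count gives both polynomiality and the degree. None of the results just mentioned is used, and neither is the hook-length formula. The only outside input is the textbook fact \eqref{jm} below, that the eigenvalues of the Jucys--Murphy elements are contents.

The separate ingredients have precedents. Lemma~\ref{values} and the final interpolation are Panova's, except that we use $n=0$ in place of $n=r+2$, as in \cite{HX}. Lemma~\ref{contents} is equivalent to a specialization of the known character of the tangent space to the Hilbert scheme of points (see \cite[Theorem 2.11]{NY} and its proof). Our proof of it sorts pairs of squares as Menon \cite{Men} does for the identity $\sum h_u^2=n^2+\sum c_u^2$. The count in Lemma~\ref{degree} is the moment method for Jucys--Murphy elements, as used by Biane \cite{Bia} and Okounkov \cite{Oko}. The polynomiality in that lemma is \cite[Theorem 2.1]{Sta}, proved there by counting other factorizations; see also \cite[Theorem 3.2]{MN}. Our contribution is the observation that Lemmas~\ref{contents} and~\ref{degree} combine to give exactly the bound $r+1$. All three lemmas are proved in full.

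\section{Proof of the Okada--Panova formula}

Put $g_r(x)=\prod_{i=1}^r(x^2-i^2)$ and $P_r(n)=\bigl\langle\sum_{u\in\lambda}g_r(h_u)\bigr\rangle_n$. We first find $r+2$ values of $P_r$, then pass from hook lengths to contents, and finally bound the degree.

\begin{lemma}\label{values}
Equation \eqref{op} holds for $n=0,1,\dots,r+1$.
\end{lemma}

\begin{proof}
Only squares with $h_u>r$ contribute to $P_r(n)$, so for $n\leq r$ both sides vanish. For $n=r+1$ the hook of such a square is the whole diagram. Thus $u=(1,1)$ and $\lambda=(a+1,1^{r-a})$ with $0\leq a\leq r$, and choosing the first row of a tableau gives $f_\lambda=\binom ra$. Since $g_r(r+1)=(2r+1)!/(r+1)$,
\[
P_r(r+1)=\frac{(2r+1)!}{(r+1)\,(r+1)!}\sum_{a=0}^r\binom ra^2
=\frac{(r+1)!}{2(r+1)^2}\binom{2r+2}{r+1}\binom{2r}{r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{contents}
Let $g$ be an even function on $\mathbb Z$ and let $\psi(x)=g(x+1)-2g(x)+g(x-1)$. For every $\lambda\vdash n$,
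\begin{equation}\label{hc}
\sum_{u\in\lambda}g(h_u)=\sum_{u\in\lambda}g(c_u)+\frac12\sum_{u,v\in\lambda}\psi(c_u-c_v).
\end{equation}
\end{lemma}

\begin{proof}
Telescoping twice gives, for $q\geq p-1$ and $q'\geq p'-1$,
\begin{equation}\label{tel}
\sum_{x=p}^{q}\sum_{y=p'}^{q'}\psi(x+y)=g(q+q'+1)-g(q+p')-g(p+q')+g(p+p'-1).
\end{equation}
As $\psi$ is even, we may form the sum $S$ of $\psi(c_u-c_v)$ over unordered pairs of squares of $\lambda$, with $u=v$ allowed. There are two kinds of pairs.

If one square is strictly above and strictly to the left of the other, the pair is uniquely of the form $\{(i,j),(i+y,j-x)\}$ with $w=(i,j)\in\lambda$, $1\leq x\leq j-1$ and $1-i\leq y\leq-1$. The contents differ by $x+y$, so by \eqref{tel} the pairs with a given $w$ contribute
\[
g(j-1)+g(i-1)-g(c_w)-g(0).
\]
Every other pair is uniquely of the form $\{(i,j+x),(i+y,j)\}$ with $w=(i,j)\in\lambda$, $0\leq x\leq\lambda_i-j$ and $0\leq y\leq\lambda'_j-i$. The contents again differ by $x+y$, and the pairs with a given $w$ contribute
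\[
g(h_w)+g(1)-g(\lambda_i-j)-g(\lambda'_j-i).
\]
Now sum over $w$. Along row $i$, both $j-1$ and $\lambda_i-j$ run through $0,\dots,\lambda_i-1$, so their terms cancel. The terms with $i-1$ and $\lambda'_j-i$ cancel in the same way along column $j$. Hence
\[
S=\sum_{w\in\lambda}\bigl(g(h_w)-g(c_w)\bigr)+n\bigl(g(1)-g(0)\bigr).
\]
On the other hand $S=\frac12\sum_{u,v\in\lambda}\psi(c_u-c_v)+\frac n2\psi(0)$, and $\frac12\psi(0)=g(1)-g(0)$.
\end{proof}

The Jucys--Murphy elements of the group algebra $\mathbb C[S_n]$ are the sums of transpositions $J_b=\sum_{a<b}(a\;b)$ for $1\leq b\leq n$. We recall from \cite{Juc,Mur} (see also \cite{OV}) that the irreducible representation $V_\lambda$ of $S_n$ has a basis $(e_T)$, indexed by the standard tableaux $T$ of shape $\lambda$, such that
\begin{equation}\label{jm}
J_b\,e_T=c_u\,e_T,\qquad\text{where $u$ is the square of $T$ containing $b$.}
\end{equation}

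\begin{lemma}\label{degree}
Let $s\geq1$ and let $G(x_1,\dots,x_s)$ be a polynomial of total degree at most $d$. Put
\[
X(\lambda)=\sum_{u_1,\dots,u_s\in\lambda}G(c_{u_1},\dots,c_{u_s}).
\]
Then $\langle X\rangle_n$ is given, for all $n\geq 0$, by a polynomial in $n$ of degree at most $s+d/2$.
\end{lemma}

\begin{proof}
By linearity we may take $G=x_{t_1}\cdots x_{t_k}$, where $0\leq k\leq d$ and the indices may repeat. By \eqref{jm}, the element
\[
Z=\sum_{b_1,\dots,b_s=1}^nJ_{b_{t_1}}\cdots J_{b_{t_k}}
\]
acts on $V_\lambda$ as the scalar $X(\lambda)$. The regular representation contains $f_\lambda$ copies of $V_\lambda$, so the trace of $Z$ on it is $\sum_{\lambda\vdash n} f_\lambda^2X(\lambda)$. This trace is also $n!$ times the coefficient of the identity in $Z$. Therefore $\langle X\rangle_n$ is the number of words $a_1\dots a_k\,b_1\dots b_s$ with letters in $\{1,\dots,n\}$ such that
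\begin{equation}\label{words}
a_i<b_{t_i}\ \text{ for all $i$}\qquad\text{and}\qquad (a_1\;b_{t_1})\cdots(a_k\;b_{t_k})=\mathrm{id}.
\end{equation}
This includes the case $n=0$, where both numbers are $0$.

A letter of such a word that differs from $b_1,\dots,b_s$ occurs at least twice among the $a_i$. Otherwise exactly one of the transpositions would move it, and then so would their product. Hence the word has at most $s+d/2$ distinct letters. The conditions \eqref{words} are unchanged by an order-preserving relabelling, so the number $N_m$ of such words whose set of letters is a given $m$-element set depends neither on that set nor on $n$. Thus for all $n\geq0$,
\[
\langle X\rangle_n=\sum_{1\leq m\leq s+d/2}N_m\binom nm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g=g_r$ in Lemma~\ref{contents}. This polynomial is even of degree $2r$, so $\psi$ has degree $2r-2$, or is zero if $r=0$. Apply Lemma~\ref{degree} to the two sums on the right of \eqref{hc}, with $(s,d)=(1,2r)$ and $(s,d)=(2,2r-2)$ respectively. In both cases $s+d/2=r+1$. So for $n\geq0$ the two sides of \eqref{op} are polynomials in $n$ of degree at most $r+1$. By Lemma~\ref{values} they agree at $r+2$ points, and hence they are equal.
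\end{proof}

As an example, for $r=1$ equation \eqref{hc} reads $\sum(h_u^2-1)=\sum c_u^2-n+n^2$. The average of $\sum c_u^2$ counts the solutions of $(a_1\;b)(a_2\;b)=\mathrm{id}$ with $a_1,a_2<b$, of which there are $\binom n2$. This gives $P_1(n)=3\binom n2$.

\section{Other results by the same method}

Two more known results follow quickly. The first is Stanley's theorem \cite[Theorem 4.3]{Sta}, together with the degree bound given in \cite{Pan,HX}. We write $p_\mu$ for the power sum symmetric function and $\ell(\mu)$ for the number of parts of $\mu$.

\begin{prop}
For every partition $\mu$, the average $\Phi_n(p_\mu)$ is a polynomial in $n$ of degree at most $|\mu|+\ell(\mu)$. Consequently $\Phi_n(F)$ is a polynomial in $n$ for every symmetric function $F$.
\end{prop}

\begin{proof}
For empty $\mu$ the average is $1$. By Lemma~\ref{contents}, $\sum_u h_u^{2m}$ is a sum of two functions of the type in Lemma~\ref{degree}, each with $s+d/2=m+1$. A product of functions of this type is again of this type, and the parameters $s$ and $d$ add. So Lemma~\ref{degree} applies to every term of $\prod_i\sum_uh_u^{2\mu_i}$, with $s+d/2=\sum_i(\mu_i+1)$. The last assertion holds because the $p_\mu$ span the symmetric functions.
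\end{proof}

The second is the content analogue of \eqref{op}, due to Fujii, Kanno, Moriyama and Okada \cite[Theorem A.1]{FKMO}.

\begin{prop}
For all integers $n\geq0$ and $r\geq1$,
\[
\frac1{n!}\sum_{\lambda\vdash n}f_\lambda^2\sum_{u\in\lambda}\prod_{i=0}^{r-1}(c_u^2-i^2)=\frac{(2r)!}{(r+1)!}\binom{n}{r+1}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{degree} the left side is a polynomial of degree at most $r+1$. Only squares with $|c_u|\geq r$ contribute, so it vanishes for $n=0,\dots,r$. For $n=r+1$ the only such squares are the last squares of the shapes $(r+1)$ and $(1^{r+1})$. Both shapes have $f_\lambda=1$, and for both squares the product equals $(2r)!/2$. The two sides therefore agree at $r+2$ points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bia} P. Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. \textbf{138} (1998), 126--181.

\bibitem{FKMO} S. Fujii, H. Kanno, S. Moriyama and S. Okada, \emph{Instanton calculus and chiral one-point functions in supersymmetric gauge theories}, Adv. Theor. Math. Phys. \textbf{12} (2008), 1401--1428.

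\bibitem{HX} G.-N. Han and H. Xiong, \emph{Difference operators for partitions and some applications}, Ann. Comb. \textbf{22} (2018), 317--346; arXiv:1508.00772.

\bibitem{Juc} A.-A. A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{MN} S. Matsumoto and J. Novak, \emph{Jucys--Murphy elements and unitary matrix integrals}, Int. Math. Res. Not. (2013), no.~2, 362--397; arXiv:0905.1992.

\bibitem{Men} K. Menon, \emph{Sum of squares of hook lengths and contents}, Australas. J. Combin. \textbf{92} (2025), 70--79; arXiv:2403.05072.

\bibitem{Mur} G. E. Murphy, \emph{A new construction of Young's seminormal representation of the symmetric groups}, J. Algebra \textbf{69} (1981), 287--297.

\bibitem{NY} H. Nakajima and K. Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005), 313--355; arXiv:math/0306198.

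\bibitem{Oko} A. Okounkov, \emph{Random matrices and random permutations}, Int. Math. Res. Not. (2000), no.~20, 1043--1095.

\bibitem{OV} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem{Ols} G. Olshanski, \emph{Plancherel averages: remarks on a paper by Stanley}, Electron. J. Combin. \textbf{17} (2010), R43; arXiv:0905.1304.

\bibitem{Pan} G. Panova, \emph{Polynomiality of some hook-length statistics}, Ramanujan J. \textbf{27} (2012), 349--356; arXiv:0811.3463.

\bibitem{Sta} R. P. Stanley, \emph{Some combinatorial properties of hook lengths, contents, and parts of partitions}, Ramanujan J. \textbf{23} (2010), 91--105; arXiv:0807.0383.

\end{thebibliography}

\end{document}
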